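# The exponent 3/2 in Vaughan's mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbary and Hambrook proved Vaughan's mean value theorem with explicit constants and a factor $(\log x)^{7/2}$. The best factor known since is $(\log x)^2$, which is also what the classical consequence of the Generalized Riemann Hypothesis (GRH) gives. We obtain $(\log x)^{3/2}$, with explicit constants, in two settings. The first is every $x$ and every $Q\ge x^{1/2}e^{-\sqrt{\log x}}$, without using GRH. The second, using GRH, is every $Q$, in logarithmic mean square over $x$.

## 1. Introduction

Write $\mathcal L=\log x$, $\log^+=\max(\log,0)$ and $\psi(y,\chi)=\sum_{n\le y}\Lambda(n)\chi(n)$. Put
$$M(x,\chi)=\max_{y\le x}|\psi(y,\chi)|,\qquad T(x,Q)=\sum_{q\le Q}\frac q{\varphi(q)}\sum_{\chi\bmod q}^{*}M(x,\chi),$$
where the star denotes primitive characters and $Q\ge1$. Let $T^*(x,Q)=T(x,Q)-\psi(x)$ be the contribution of $q>1$. Also put
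$$E(x,q)=\max_{y\le x}\max_{(a,q)=1}\Big|\psi(y;q,a)-\frac{\psi(y)}{\varphi(q)}\Big|.$$

### Previous results

Akbary and Hambrook [AH] made Vaughan's theorem [V] explicit:
$$T(x,Q)<48.84\,\big(4x+2x^{1/2}Q^2+6x^{2/3}Q^{3/2}+5x^{5/6}Q\big)\mathcal L^{7/2}\qquad(x\ge4).$$
They deduced an explicit Bombieri–Vinogradov inequality with $\mathcal L^{9/2}$. Sedunova [S1] lowered these exponents to $5/2$ and $7/2$. She later proved [S2], without numerical constants, that
$$T(x,Q)\ll_\varepsilon\big(x+x^{13/14+\varepsilon}Q+x^{1/2}Q^2\big)\mathcal L^2 .$$
Better powers of $x$ are available at the cost of more logarithms; see for example [B].

In November 2026 Alpöge announced a formalized proof of GRH for Dirichlet $L$-functions, and Liu [Li] has given a written account. I therefore count GRH as part of the state of the art. I have not checked that proof, so statements that use it are marked (GRH). For nonprincipal primitive $\chi$ of conductor $q\le x$, GRH gives the classical bound
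$$M(x,\chi)\le\Big(\frac{\mathcal L}{8\pi}+\frac{\log q}{2\pi}+O(1)\Big)x^{1/2}\mathcal L\tag{1}$$
(see [Le] for explicit estimates of this type). Hence
$$T^*(x,Q)\ll x^{1/2}Q^2\mathcal L^2\qquad(Q\le x).\tag{2}$$
This removes the intermediate terms but leaves the exponent $2$.

Finally, the maximal large sieve (see [U] and Lemma 5) gives $T^*\ll x^{1/2}Q^2\mathcal L^{3/2}+xQ\mathcal L^{1/2}$. This improves on (2) only when $Q$ exceeds $x^{1/2}\mathcal L^{-3/2}$. So at the Bombieri–Vinogradov level $Q=x^{1/2}\mathcal L^{-B}$, with $B\ge3/2$, the best exponent I know of is $2$.

### New results

Put $F(Q)=7x+4x^{23/24}Q+x^{1/2}Q^2$.

**Theorem 1.** *For $x\ge4$ and $Q\ge1$,*
$$T(x,Q)\le F(Q)\,\mathcal L\Big(7\sqrt{\mathcal L}+11\log^+\frac{x}{Q^2}\Big).$$

**Theorem 2 (GRH).** *For $x\ge4$ and $Q\ge1$,*
$$T(x,Q)\le\psi(x)+x^{1/2}Q^2\mathcal L\Big(6\sqrt{\mathcal L}+\frac1{4\pi}\log^+\frac x{Q^2}\Big).$$

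Theorem 1 does not use GRH, yet it improves (2) by an unbounded factor whenever $Q\ge x^{1/2-o(1)}$. In particular,
$$T(x,Q)\ll x^{1/2}Q^2(\log x)^{3/2}\qquad\text{for }Q\ge x^{1/2}e^{-\sqrt{\log x}}.$$
For large $x$ this range contains $Q=x^{1/2}\mathcal L^{-B}$, for every fixed $B$.

The middle term in Theorem 1 is larger than that of [AH]. Theorem 2 removes it. For $Q=x^\theta$ with $\theta<1/2$, Theorem 2 also replaces the leading constant $(1+4\theta)/16\pi$, obtained by summing (1) with the same count of characters, by $(1-2\theta)/4\pi$. This is smaller for $\theta>1/4$.

The next theorem saves a factor $\sqrt{\log x}$ for all $Q$, and even for one character. Put
$$\|f\|_X=\Big(\int_1^X\frac{|f(x)|^2}{x}\,\frac{dx}{x}\Big)^{1/2}.$$

**Theorem 3 (GRH).** *Let $X\ge4$. For every primitive $\chi$ of conductor $q\ge3$,*
$$\|M(\cdot,\chi)\|_X\le9\log X\,\log(qX).$$
*Consequently, for $1\le Q\le X$,*
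$$\|T^*(\cdot,Q)\|_X\le9Q^2(\log X)^2.\tag{3}$$

Integrating the classical bound gives only $(\log X)^{5/2}$ in (3). Conversely, (3) implies (2), since monotonicity gives $T^*(X,Q)^2\le2X\|T^*(\cdot,Q)\|_{2X}^2$. By Chebyshev's inequality, for any $\lambda>0$,
$$T^*(x,Q)\le\lambda\,x^{1/2}Q^2(\log X)^{3/2}$$
for all $x\in[1,X]$ apart from a proportion at most $81/\lambda^2$, measured by $dx/x$.

Without the maximum over $y$, bounds for most $x$ are classical (Cramér; Gallagher [Ga]). They do not control $M(x,\chi)$, because a small exceptional set can meet every dyadic interval.

**Theorem 4.** *Let $\ell(q)$ be the least prime factor of $q$.*

*(a) For $x\ge4$ and $1\le Q_1\le Q\le x^{1/2}$,*
$$\sum_{\substack{1<q\le Q\\ \ell(q)>Q_1}}E(x,q)\le160\Big(\frac{x\mathcal L}{Q_1}+x^{23/24}\mathcal L^2+x^{1/2}Q\Big)\mathcal L\log\frac{x^{1/2}\mathcal L}{Q}.$$

*(b) (GRH) For $X\ge4$ and every $q\ge1$, we have $\|E(\cdot,q)\|_X\le11\log X\log(qX)$.*

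At $Q=x^{1/2}\mathcal L^{-B}$, part (a) multiplies $x^{1/2}Q$ by $O_B(\mathcal L\log\mathcal L)$, against $\mathcal L^{9/2}$ in [AH] and $\mathcal L^{7/2}$ in [S1]. Granville [Gr] has the smaller factor $\mathcal L(\log\mathcal L)^{1/2}$, without numerical constants or the maximum over $y$. The point of (a) is that it is explicit and independent of GRH. Part (b) saves $\sqrt{\log X}$ over the classical GRH bound.

**Limitations.** For $Q=x^\theta$ with fixed $\theta<1/2$, I do not lower the exponent $2$ for *every* $x$. The exceptional set in Theorem 3 may depend on $Q$. The comparisons with (1) and (2) are asymptotic.

**Method.** We smooth $\psi(y,\chi)$ at scale $Q^2$ and treat all finer scales by the Rademacher–Menshov argument. Only $\log(x/Q^2)$ scales remain. Theorem 1 treats them by Vaughan's identity with Barban–Vehov weights, as in [S2], but without losing a logarithm in the dyadic decomposition. Theorem 3 applies Halász–Montgomery duality to sums over zeros, with a Landau-type formula for the off-diagonal terms. It is related in spirit to Heath-Brown's use of pair correlation [HB] and to Goldston's bound for pair correlation on average [Go].

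## 2. Smoothing and short intervals

Write $\sum_\chi$ for $\sum_{3\le q\le Q}\frac q{\varphi(q)}\sum^*_{\chi\bmod q}$. There is no primitive character modulo $2$, so $T^*=\sum_\chi M(x,\chi)$. There are at most $\varphi(q)-1$ primitive characters modulo $q\ge3$, so
$$\sum_\chi1\le\sum_{3\le q\le Q}(q-1)\le Q^2/2.\tag{4}$$
We use $\psi(x)\le1.04x$ [RS, Theorem 12]. We also use the large sieve [Mo]: if $I$ consists of $N$ consecutive integers, then
$$\sum_\chi\Big|\sum_{n\in I}a_n\chi(n)\Big|^2\le(N+Q^2)\sum_{n\in I}|a_n|^2.\tag{5}$$

For $0<h\le1$ let $\eta_h(t)=\min(1,\max(0,t/h))$, and define
$$\psi_h(y,\chi)=\frac1h\int_0^h\psi(ye^{-t},\chi)\,dt=\sum_n\Lambda(n)\chi(n)\,\eta_h\Big(\log\frac yn\Big).$$
We write $Z=1/h$. For $\Re s>0$, the Laplace transform of $\eta_h$ is
$$k_h(s)=\frac{1-e^{-hs}}{hs^2},\qquad\text{and}\qquad|k_h(s)|\le\min\Big(\frac1{|s|},\frac{2Z}{|s|^2}\Big).\tag{6}$$

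**Lemma 5.** *For $x\ge4$,*
$$T^*(x,Q)\le(x\mathcal L)^{1/2}\big(Q^2(1.48\mathcal L+1.02)+3.5Qx^{1/2}\big).\tag{7}$$
*If $3\le Q\le x^{1/2}$ and $h=Q^2/x$, then*
$$\sum_\chi\max_{y\le x}|\psi(y,\chi)-\psi_h(y,\chi)|\le Q^2(x\mathcal L)^{1/2}(1.48\mathcal L+4.8).\tag{8}$$

*Proof.* For $1\le Y\le x$, let $\Delta(\chi)$ be the maximum of $|\sum_{n\in I}\Lambda(n)\chi(n)|$ over sets $I\subset[1,x]$ of at most $Y$ consecutive integers. Each such $I$ is a disjoint union of blocks $(j2^i,(j+1)2^i]\cap\mathbb Z$ with $1\le2^i\le Y$, using at most two blocks of each length. Let $S_{ij}(\chi)$ be the sum of $\Lambda(n)\chi(n)$ over the $n\le x$ in such a block. Then
$$\Delta(\chi)\le\sqrt2\sum_{2^i\le Y}\Big(\sum_j|S_{ij}(\chi)|^2\Big)^{1/2}.$$
Apply Cauchy's inequality, (4), (5) and $\sum_{n\le x}\Lambda(n)^2\le1.04x\mathcal L$. This gives
$$\sum_\chi\Delta(\chi)\le Q(1.04x\mathcal L)^{1/2}\sum_{2^i\le Y}(Q+2^{i/2})\le(x\mathcal L)^{1/2}\big(Q^2(1.48\mathcal L+1.02)+3.5QY^{1/2}\big).$$
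Taking $Y=x$ proves (7).

The difference in (8) is an average of sums over intervals of length at most $xh=Q^2$. So (8) follows on taking $Y=\min(x,Q^2+1)\le\frac{10}9Q^2$. ∎

If $Q\ge x^{1/2}$, then (7) gives $T^*\le5x^{1/2}Q^2\mathcal L^{3/2}$. If $Q<3$, then $T^*=0$. It therefore suffices to prove Theorems 1 and 2 for $3\le Q\le x^{1/2}$.

## 3. Proof of Theorem 1

**Proposition 6.** *For $x\ge10^{24}$, $1\le Q\le x^{1/2}$ and $0<h\le1$,*
$$\sum_\chi\max_{y\le x}|\psi_h(y,\chi)|\le F(Q)\,\mathcal L\,(11\log Z+34).$$

*Proof.* Put $z=x^{1/12}\ge100$ and $N=x/z$. Take the Barban–Vehov weights
$$\lambda_d=\mu(d)\frac{\log^+(z^2/d)-\log^+(z/d)}{\log z},\qquad\beta=\lambda*1 .$$
Then $|\lambda_d|\le1$, and $\lambda_d=0$ for $d>z^2$. Also $\beta(1)=1$, and $\beta(n)=0$ for $1<n\le z$. Ramaré and Zuniga-Alterman [RZ, Corollary 1.2] prove that
$$\sum_{n\le N}\frac{\beta(n)^2}n\le30\,\frac{\log N}{\log z}\qquad(N\ge z\ge100).\tag{9}$$
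Since $\lambda*\log=\Lambda*\beta$, we have
$$\Lambda=\lambda*\log\;-\;\Lambda_{\le z}*\lambda*1\;+\;\Lambda_{\le z}\;-\;\Lambda_{>z}*\beta_{>z},\tag{10}$$
where subscripts denote restriction.

*The first three terms.* By Pólya–Vinogradov [D, Ch. 23], the sum of $\chi$ over any interval has modulus at most $\sqrt q\log q\le P:=\frac12x^{1/4}\mathcal L$. Hence, for $y\le x$, these terms contribute to $\psi(y,\chi)$ at most
$$z^2P\mathcal L+1.04z^3P+1.04z\le0.8\,x^{1/2}\mathcal L.$$
Here we used $\mathcal L/z\le0.553$. The same bound holds for their contribution to the average $\psi_h$. By (4), their total is at most $0.4F(Q)\mathcal L$.

*The last term.* Only $z<m,n\le N$ occur in the convolution. Put
$$a^2=\sum_{z<m\le N}\frac{\Lambda(m)^2}m,\qquad b^2=\sum_{z<n\le N}\frac{\beta(n)^2}n .$$
By (9), $b^2\le330$. By partial summation and $\mathcal L>55$,
$$a^2\le1.04\,\big(1+\log(N/z)\big)\log N\le\big(\tfrac{11}{12}\mathcal L\big)^2.$$

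Let $I_0=[1,Q^2]$, and let $I_i=(2^{i-1}Q^2,2^iQ^2]$ for $i\ge1$. Define
$$A_i(s)=\sum_{m\in I_i\cap(z,N]}\frac{\Lambda(m)\chi(m)}{m^s},\qquad B_j(s)=\sum_{n\in I_j\cap(z,N]}\frac{\beta(n)\chi(n)}{n^s}.$$
Let $a_i^2$ and $b_j^2$ be the corresponding parts of $a^2$ and $b^2$.

Discard the pairs with $i,j\ge1$ and $2^{i+j-2}Q^4\ge x$, since for these $mn>x$. Write $\sum'$ for a sum over the remaining pairs. By Laplace inversion, the last term of (10) contributes to $\psi_h(y,\chi)$ exactly
$$-\frac1{2\pi i}\int_{(1/2)}{\sum_{i,j}}'A_i(s)B_j(s)\,k_h(s)\,y^s\,ds.$$
On this line, Cauchy's inequality and (5) give
$$\sum_\chi|A_i(s)B_j(s)|\le2Q^2\,2^{(i+j)/2}a_ib_j.$$
We sum this over the pairs as follows.

* The pair $(0,0)$ gives at most $2Q^2ab$.
* For $i=0$ and $j\ge1$, only $2^{j-1}Q^2<N$ occurs, so $\sum_j2^j\le4N/Q^2$. By Cauchy's inequality these pairs give at most $4QN^{1/2}ab$. The same holds for $j=0$ and $i\ge1$.
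* For $i,j\ge1$, each diagonal $i+j=r$ has $\sum a_ib_j\le ab$ and $2^{r/2}<2x^{1/2}/Q^2$. Summing the geometric series in $r$ gives at most $14x^{1/2}ab$.

The total is at most $2x^{-1/2}F(Q)ab$. By (6),
$$\frac1{2\pi}\int_{-\infty}^\infty|k_h(\tfrac12+it)|\,dt\le\frac{\operatorname{arsinh}(4Z)+1}\pi\le\frac{\log Z+3.1}\pi .$$
Since $\frac2\pi\cdot\frac{11}{12}\sqrt{330}<10.61$, the last term contributes at most $10.61F(Q)\mathcal L(\log Z+3.1)$. Adding $0.4F(Q)\mathcal L$ proves the proposition. ∎

*Proof of Theorem 1.* Suppose first that $x\ge10^{24}$, and take $h=Q^2/x$. Proposition 6 and (8) give
$$T(x,Q)\le1.04x+F(Q)\mathcal L\Big(11\log\frac x{Q^2}+34+1.48\sqrt{\mathcal L}+\frac{4.8}{\sqrt{\mathcal L}}\Big).$$
Since $\mathcal L>55$, the last three terms in the bracket total less than $6.2\sqrt{\mathcal L}$. As $1.04x\le0.15F(Q)$, the theorem follows.

For smaller $x$, convexity in $\mathcal L$ and a check at the endpoints give
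$$x^{1/24}\le0.77\mathcal L\qquad(4\le x\le10^{24}).\tag{11}$$
Then (7) gives $T\le1.04x+(2.3x^{1/2}Q^2+2.7x^{23/24}Q)\mathcal L^{3/2}$, which suffices. ∎

## 4. Proof of Theorem 2

In this section and the next we use GRH. Let $\chi$ be primitive of conductor $q\ge3$. Let $\rho=\frac12+i\gamma$ run over the nontrivial zeros of $L(s,\chi)$, with multiplicity.

The explicit formula [MV, Theorem 12.10] states that, for non-integral $y>1$,
$$\psi(y,\chi)=-\sum_\rho\frac{y^\rho}\rho-\tau(y)+C(\chi),\qquad\tau(y)=\tfrac12\log(y-1)+\tfrac12\chi(-1)\log(y+1).$$
The symmetric partial sums converge boundedly on compact subsets of $(1,\infty)$. For $y\ge e^{1/2}$ we have $0<y\tau'(y)\le y^2/(y^2-1)<1.6$.

Let $g$ be Lipschitz with compact support in $[\frac12,\infty)$. Setting $y=e^u$ and integrating against $-g'(u)\,du$, we obtain
$$\Big|\sum_n\Lambda(n)\chi(n)g(\log n)+\sum_\rho\int g(u)e^{\rho u}\,du\Big|\le1.6\int|g(u)|\,du.\tag{12}$$
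In every application below, the sum over $\rho$ converges absolutely.

Put $w_a(t)=2a/(a^2+t^2)$. We claim that
$$\sum_\rho w_a(\gamma)\le\log(qa)\qquad(a\ge2).\tag{13}$$
Indeed, let $s=\frac12+a$ and $\kappa=(1-\chi(-1))/2$. The Hadamard product [D, Ch. 12] gives
$$\sum_\rho w_a(\gamma)=\log\frac q\pi+\frac{\Gamma'}\Gamma\Big(\frac{s+\kappa}2\Big)+2\Re\frac{L'}L(s,\chi).$$
The gamma term is less than $\log a$. The last term is at most $2|\zeta'(2)/\zeta(2)|<1.14<\log\pi$. This proves (13).

**Lemma 7 (GRH).** *For $y>0$ and $0<h\le1$,*
$$|\psi_h(y,\chi)|\le y^{1/2}\Big(\frac1{2\pi}\log Z\,\log(q^2Z)+1.3\log Z+7.5\log2q\Big).$$

*Proof.* We first show that
$$|k_h(\rho)|\le2w_2(\gamma)+\frac1\pi\int_2^{2Z}w_a(\gamma)\frac{da}a+w_{2Z}(\gamma).$$
Put $t=|\gamma|$ and use (6).

* If $t\le2$, then $1/|\rho|\le2w_2(t)$.
* If $t\ge2Z$, then $2Z/t^2\le w_{2Z}(t)$.
* If $2\le t\le2Z$, use $1/t=\frac1\pi\int_0^\infty w_a(t)\,da/a$. The range $a<2$ contributes at most $4/(\pi t^2)\le w_2(t)$. The range $a>2Z$ contributes at most $1/(\pi Z)\le w_{2Z}(t)$.

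By (13) it follows that
$$\Sigma_h:=\sum_\rho|k_h(\rho)|\le\frac1{2\pi}\log Z\,\log(4q^2Z)+\log Z+3\log2q.$$

The lemma is trivial for $y<e^{3/2}$, since $\psi$ vanishes below $2$ and $\psi(e^{3/2})=\log12<2.5$. For $y\ge e^{3/2}$, apply (12) to
$$g(u)=\eta_h(\log y-u)-\eta_1(\tfrac32-u).$$
This function is supported in $[\frac12,\log y]$ and satisfies $|g|\le1$. We get
$$|\psi_h(y,\chi)|\le y^{1/2}\Sigma_h+e^{3/4}\Sigma_1+1.6\log y+2.5\le y^{1/2}\big(\Sigma_h+3\log2q+2.4\big).$$
Finally, $2.4<1.5\log2q$ and $(\log4)/2\pi<0.3$. ∎

*Proof of Theorem 2.* Let $3\le Q\le x^{1/2}$ and $Z=x/Q^2$. For $q\le Q$ we have $\log(q^2Z)\le\mathcal L$ and
$$1.3\log Z+7.5\log2q\le3.75\mathcal L+5.2.$$
Lemma 7, (4) and (8) now give
$$\frac{T^*(x,Q)}{x^{1/2}Q^2}\le\frac{\mathcal L\log Z}{4\pi}+1.875\mathcal L+2.6+\sqrt{\mathcal L}\,(1.48\mathcal L+4.8).$$
Since $\mathcal L\ge\log9$, the terms after the first total less than $6\mathcal L^{3/2}$. ∎

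## 5. Proof of Theorem 3

Let $0<h\le\frac12$. The function $\eta_h-\eta_{2h}$ is a nonnegative triangle on $[0,2h]$ with integral $h/2$. Its Laplace transform at $\rho$ is
$$c_\rho=k_h(\rho)-k_{2h}(\rho)=\frac1{2h}\Big(\int_0^he^{-\rho t}\,dt\Big)^2.$$
Put $S_h(u)=\sum_\rho c_\rho e^{i\gamma u}$. By (12),
$$\big|\psi_h(e^u,\chi)-\psi_{2h}(e^u,\chi)+e^{u/2}S_h(u)\big|\le0.8h\qquad(u\ge2).\tag{14}$$

The next lemma is the key step. It shows that many separated values of $S_h$ together obey essentially the trivial bound for one value.

**Lemma 8 (GRH).** *Let $u_1,\dots,u_R$ lie in an interval of length $\log(1/h)$, with $|u_j-u_k|\ge1$ for $j\ne k$. Then*
$$\sum_{k}|S_h(u_k)|^2\le\big(\log(2q/h)+11\big)^2.$$

*Proof.* Put $G(v)=\sum_\rho|c_\rho|e^{i\gamma v}$. We have
$$|c_\rho|\le\min\Big(\frac h2,\frac2{h\gamma^2}\Big)\le w_{2/h}(\gamma).$$
So $G(0)\le\log(2q/h)$ by (13).

Because $c_\rho$ is a square, $|c_\rho|$ is itself the Fourier transform of a function of small support. Expanding $\big|\int_0^he^{-\rho t}dt\big|^2$ gives
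$$|c_\rho|=\int_{-h}^hf(t)e^{i\gamma t}\,dt,\qquad f(t)=\frac{e^{-|t|/2}}{2h}\int_0^{h-|t|}e^{-r}\,dr.$$
Extend $f$ by zero. It is Lipschitz, with $0\le f\le\frac12$ and $\int f\le h/2\le\frac14$.

Let $1\le v\le\log(1/h)$, and apply (12) to $g(u)=e^{-u/2}f(u-v)$. The sum over zeros is exactly $G(v)$. The integers $n$ with $|\log n-v|\le h$ lie in an interval of length
$$2e^v\sinh h\le\frac{2\sinh h}h<3,$$
so there are at most three of them. Therefore
$$|G(v)|\le e^{1/4-v/2}\Big(\frac32\big(v+\tfrac12\big)+0.4\Big)\le2(v+1)e^{-v/2}.$$
The last function decreases for $v\ge1$, and $|G(-v)|=|G(v)|$. Hence, for each $k$,
$$\sum_{j\ne k}|G(u_k-u_j)|\le4\sum_{n\ge1}(n+1)e^{-n/2}<22.$$

Write $s_k=S_h(u_k)$ and $V=\sum_k|s_k|^2$. Then $V=\sum_\rho c_\rho\sum_k\overline{s_k}e^{i\gamma u_k}$. Cauchy's inequality with weights $|c_\rho|$ gives
$$V^2\le G(0)\sum_{j,k}\overline{s_k}s_j\,G(u_k-u_j)\le G(0)\big(G(0)+22\big)V.$$
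Thus $V\le(G(0)+11)^2$. ∎

*Proof of Theorem 3.* Put $U=\log X$. Trivially $\|M(\cdot,\chi)\|_X^2\le1.09e^U$. For $\log4\le U\le15$ this is at most $81U^2(U+1)^2$: the ratio is log-convex, so it suffices to check the endpoints. Since $\log(qX)>U+1$, we may assume $U\ge15$.

For $1\le k\le\lceil U\rceil$ let
$$J_k=[k-1,k]\cap[0,U],\qquad m_k=\sup_{u\in J_k}e^{-u/2}|\psi(e^u,\chi)|.$$
For $u\in J_k$ we have $e^{-u}M(e^u,\chi)^2\le m_k^2+\sum_{j<k}e^{j-u}m_j^2$. Integrating over $u$ gives
$$\|M(\cdot,\chi)\|_X^2\le2\sum_km_k^2.\tag{15}$$
The trivial bound gives $(m_1^2+m_2^2)^{1/2}\le3.4$. For the remaining terms we use the norm
$$\mathcal N(\Phi)=\Big(\sum_{k\ge3}\sup_{J_k}|\Phi|^2\Big)^{1/2}$$
on bounded functions on $[2,U]$.

Let $I$ be the least integer with $2^I\ge X^{1/2}$, so that
$$I\log2\le U/2+\log2\le0.547U.$$
Sum (14) over $h=2^{-i}$ for $1\le i\le I$. At the last scale use the trivial bound $|\psi(y,\chi)-\psi_h(y,\chi)|\le(yh+1)\log y$. For $2\le u\le U$ this gives
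$$e^{-u/2}|\psi(e^u,\chi)|\le e^{-u/2}|\psi_1(e^u,\chi)|+\sum_{i=1}^I|S_{2^{-i}}(u)|+Ue^{(u-U)/2}+(U+0.8)e^{-u/2}.\tag{16}$$

By Lemma 7 with $Z=1$, the first term on the right has norm at most
$$7.5\sqrt U\log2q\le U(1.94\log q+0.09U).$$
Summing geometric series, the last two terms have total norm at most $1.61U+0.47(U+0.8)\le2.2U$.

For $S_{2^{-i}}$, choose a maximizing point in each $J_k$, and separate even $k$ from odd $k$. Within each class the points are at least $1$ apart. The interval $[2,U]$ is covered by
$$\Big\lceil\frac{U-2}{i\log2}\Big\rceil\le\frac{3U}{2i\log2}$$
intervals of length $i\log2$. Also
$$\log(2^{i+1}q)+11\le\log q+U/2+12.4\le\log q+1.33U.$$
Lemma 8 therefore gives
$$\mathcal N(S_{2^{-i}})\le\Big(\frac{3U}{i\log2}\Big)^{1/2}(\log q+1.33U).$$
Since $\sum_{i\le I}i^{-1/2}\le2\sqrt I$, these norms sum to at most $3.7U(\log q+1.33U)$.

Apply the triangle inequality in (16), and note that $2.2U+3.4\le0.17U^2$. We find
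$$\Big(\sum_km_k^2\Big)^{1/2}\le U(5.64\log q+5.2U)\le5.7\,U\log(qX).$$
As $5.7\sqrt2<9$, the first assertion follows from (15). Minkowski's inequality and (4) then give (3). ∎

## 6. Proof of Theorem 4

Let $\chi^*$ be the primitive character inducing $\chi$, and let $\omega(q)\le\log q/\log2$ be the number of prime factors of $q$. For $y\le x$, replacing $\chi$ by $\chi^*$ changes $\psi(y,\chi)$ by at most $\omega(q)\mathcal L$. Orthogonality therefore gives, for $(a,q)=1$,
$$\Big|\psi(y;q,a)-\frac{\psi(y)}{\varphi(q)}-\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\overline\chi(a)\psi(y,\chi^*)\Big|\le\omega(q)\mathcal L.\tag{17}$$

**(b)** Apply Minkowski's inequality and Theorem 3 to (17). The error term is acceptable because
$$\|\omega(q)\log x\|_X\le\sqrt2\,\omega(q)\le2\log X\log(qX).$$

**(a)** We use $\sum_{k\le t}1/\varphi(k)\le1.944\log(et)$ for $t\ge1$ [AH, §7].

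The trivial bound $E(x,q)\le\mathcal L(x/\varphi(q)+1)$ shows that the left side is at most $3x\mathcal L^2$. By (11), this suffices when $x\le10^{24}$.

Now let $x>10^{24}$ and $Z=1/h=x^{1/2}\mathcal L/Q$. Then $\log Z>4$, so $11\log Z+34\le19.5\log Z$.

Replacing $y$ by $ye^{-t}$, with $0\le t\le h$, changes $\psi(y;q,a)-\psi(y)/\varphi(q)$ by at most $\mathcal L(xh/\varphi(q)+1)$. Averaging (17) over $t$ gives
$$E(x,q)\le\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\max_{y\le x}|\psi_h(y,\chi^*)|+\mathcal L\Big(\frac{xh}{\varphi(q)}+1+\omega(q)\Big).$$
The last term sums over $q\le Q$ to at most $1.1x^{1/2}Q\mathcal L$.

When $\ell(q)>Q_1$, every conductor $r$ that occurs exceeds $Q_1$. A primitive character of conductor $r$ occurs with total weight at most
$$\sum_{k\le Q/r}\frac1{\varphi(kr)}\le1.944\,\frac r{\varphi(r)}\cdot\frac{\log(eQ/r)}r.$$
By Proposition 6 and partial summation, the characters contribute at most
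$$1.944\cdot19.5\,\mathcal L\log Z\,\Big(\frac{F(Q)}Q+\int_{Q_1}^QF(t)\,\frac{2+\log(Q/t)}{t^2}\,dt\Big).$$
The bracket is at most
$$\frac{7x\log(eQ)}{Q_1}+4x^{23/24}\Big(1+\mathcal L+\frac{\mathcal L^2}8\Big)+4x^{1/2}Q\le4\Big(\frac{x\mathcal L}{Q_1}+x^{23/24}\mathcal L^2+x^{1/2}Q\Big).$$
Since $4\cdot1.944\cdot19.5+1.1<160$, part (a) follows. ∎

## References

[AH] A. Akbary and K. Hambrook, *A variant of the Bombieri–Vinogradov theorem with explicit constants and applications*, Math. Comp. 84 (2015); arXiv:1309.2730.

[B] R. Baker, *A theorem of Bombieri–Vinogradov type with few exceptional moduli*, arXiv:1905.12488.

[D] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[Ga] P. X. Gallagher, *Some consequences of the Riemann hypothesis*, Acta Arith. 37 (1980).

[Go] D. A. Goldston, *On the function $S(T)$ in the theory of the Riemann zeta-function*, J. Number Theory 27 (1987).

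[Gr] A. Granville, *An alternative to Vaughan's identity*, arXiv:2001.07777.

[HB] D. R. Heath-Brown, *Gaps between primes, and the pair correlation of zeros of the zeta-function*, Acta Arith. 41 (1982).

[Le] E. S. Lee, *The prime number theorem for primes in arithmetic progressions at large values*, Q. J. Math. 74 (2023).

[Li] B. Liu, *On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet L-functions*, arXiv:2611.38136.

[Mo] H. L. Montgomery, *The analytic principle of the large sieve*, Bull. Amer. Math. Soc. 84 (1978).

[MV] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I*, Cambridge University Press, 2007.

[RS] J. B. Rosser and L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. 6 (1962).

[RZ] O. Ramaré and S. Zuniga-Alterman, *An $L^2$-bound for the Barban–Vehov weights*, arXiv:2405.12662.

[S1] A. Sedunova, *A variant of Bombieri–Vinogradov theorem with explicit constants*, arXiv:1610.05344.

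[S2] A. Sedunova, *A logarithmic improvement in the Bombieri–Vinogradov theorem*, J. Théor. Nombres Bordeaux 31 (2019), 635–651.

[U] S. Uchiyama, *The maximal large sieve*, Hokkaido Math. J. 1 (1972).

[V] R. C. Vaughan, *An elementary method in prime number theory*, Acta Arith. 37 (1980).
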